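\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,width=16cm,height=24cm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\J{\mathcal J}
\def\P{\mathcal P}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\e{\mathbf e}
\def\p{\mathbf p}
\def\q{\mathbf q}
\def\r{\mathbf r}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\w{\mathbf w}
\def\z{\mathbf z}
\def\D{\mathbf D}
\def\F{\mathbf F}
\def\K{\mathbf K}
\def\U{\mathbf U}
\def\V{\mathbf V}
\def\W{\mathbf W}
\def\Z{\mathbf Z}
\def\1{\mathbf 1}
\def\bpsi{\boldsymbol\psi}
\def\bchi{\boldsymbol\chi}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\rot{\operatorname{curl}}
\def\div{\operatorname{div}}
\def\Dom{\operatorname{Dom}}
\def\diag{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
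\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of the Maxwell system: a short proof]{Homogenization of the periodic Maxwell system\\ in a bounded domain:\\ a short proof of Suslina's estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O\subset\R^3$ be a bounded $C^{1,1}$ domain with perfectly conducting boundary. We consider the stationary Maxwell system in $\O$ with permittivity $\eta(\x/\eps)$ and permeability $\mu(\x/\eps)$, where $\eta$ and $\mu$ are periodic, bounded, measurable, and uniformly positive definite. T.~A.~Suslina approximated the two field intensities and the two displacement vectors in $L_2(\O)$ with error $C\sqrt\eps\,(\|\q\|_{L_2}+\|\r\|_{L_2})$, where $\q$ and $\r$ are the divergence free sources. We give a short proof of this theorem under the same assumptions. It consists in inserting one explicit approximate solution into the energy inequality for the first order system. The proof also shows that the solution of the ``correction'' Maxwell system, which enters the original approximations, can be left out.
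\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with error estimates in periodic homogenization. For the general theory, see the books \cite{BeLPap,ZhKO,Sh}.

\subsection{Operator error estimates}
An error estimate is said to be of operator type if the data enter it only through their norm. For second order elliptic operators in $\R^d$ with bounded measurable periodic coefficients, such estimates were obtained by Birman and Suslina \cite{BSu} by a spectral method. Zhikov and Pastukhova \cite{ZhPas} derived them from a smoothed first order approximation. The second approach works in bounded domains as well, where the error in the energy norm is $O(\eps^{1/2})$; see \cite{ZhPas,PSu} and \cite[Chapter~3]{Sh}.

\subsection{Earlier results for the Maxwell system}
Weak convergence of the fields to the solution of the effective system is classical \cite{BeLPap,ZhKO}. For corrector results by two-scale convergence, see \cite{W}. Operator error estimates in $\R^3$ are due to Suslina \cite{Su1,Su2}; see also \cite{ChDO}.

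In a bounded domain, Chu and Hoang \cite[Theorem 3.1]{ChH} obtained the rate $\eps^{1/2}$, with the classical correctors, for the second order equation for the electric field. They require the gradients and curls of the cell solutions to be bounded, which may fail for measurable coefficients. The full system with measurable coefficients and $L_2$ sources was treated by Suslina \cite{Su}. Her theorem is the subject of the present paper.

Recently, Dang, Gorb, and Jim\'enez Bola\~nos \cite{DGJ} developed an abstract quantitative theory for first order systems. Their estimate for the periodic Maxwell system \cite[Proposition 6.2]{DGJ} is stated for a lifted problem, which has an additional fast variable.

\subsection{Main results}
Let $\u_\eps$ be the electric field intensity and let $\u_0$ be the effective one. The main theorem of \cite{Su} states that
\begin{equation}\label{0.1}
\|\u_\eps-(\1+Y_\eta^\eps)(\u_0+\wh\u_\eps)\|_{L_2(\O)}\le C\eps^{1/2}\bigl(\|\q\|_{L_2(\O)}+\|\r\|_{L_2(\O)}\bigr),
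\end{equation}
with analogous estimates for the other three fields. Here $Y_\eta^\eps$ is the oscillating matrix formed by the gradients of the cell solutions, and $\wh\u_\eps$ is found from an auxiliary ``correction'' Maxwell system. We reprove this result in full (Theorem~\ref{th_main}). We show moreover that the terms containing the correction fields are themselves $O(\eps^{1/2})$, so that \eqref{0.1} is also true without $\wh\u_\eps$ (Theorem~\ref{th_split}).

\subsection{Method}
In \cite{Su}, the system is reduced to two second order boundary value problems, which are studied separately. Each of them requires an additional vector cell problem, $H^2$-regularity for the effective system, a boundary layer correction term, and a map between the form domains of the oscillating and the effective operators. We use none of these.

We keep the system in the first order form $(A-ia^\eps)\U_\eps=\F$, where $a=\diag(\eta,\mu)$ and the selfadjoint operator $A$ is independent of $\eps$. The inverse of $A-ia^\eps$ is uniformly bounded on the \emph{whole} of $L_2$. Hence an approximate solution need not satisfy the divergence conditions or the condition on the normal component. We take
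$$
\U_0+\nabla\bpsi+i\bchi,
$$
where $\U_0$ is the effective solution and $\bpsi$, $\bchi$ vanish near $\partial\O$. The term $\nabla\bpsi$ carries the oscillations of the field and is annihilated by $A$. The term $\bchi$ is small, while $A\bchi$ cancels the oscillations of the flux. The discrepancy is $O(\eps^{1/2})$ in $L_2$, and this settles all four fields and both sources at once.

The individual tools are known. The splitting into a fixed differential part and a bounded material law is that of Picard \cite{Pi}. It is used for error estimates in \cite{CW,DGJ}, and our identity \eqref{discrepancy} is akin to the error identity of \cite{DGJ}. Potentials for the flux are standard \cite[Chapter 1]{ZhKO}; for the Maxwell equations, they appear in \cite{ChH} together with a cut-off gradient corrector. The use of smoothing and Lemma~\ref{lem_mult} come from \cite{ZhPas,PSu}. Inequality \eqref{pairing} adapts an argument from \cite[Subsection 5.5]{Su}. What we add is the observation that, in the first order form, these tools already give the whole theorem.

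Apart from textbook facts about Sobolev spaces and the scalar cell problem, we rely only on regularity for constant coefficients (see Proposition~\ref{prop_reg}) and on local boundedness of solutions of scalar elliptic equations. Both are also used in \cite{Su}.

\subsection{Plan of the paper}
Section~\ref{sec1} collects auxiliary facts, and Section~\ref{sec2} states the results. In Section~\ref{sec3}, the system is written as a single first order equation. The approximate solution is studied in Section~\ref{sec4}, and the correction fields are estimated in Section~\ref{sec5}.

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm in $L_2(\O;\C^n)$, and $\|\cdot\|_{H^1}$ for the norm in $H^1(\O;\C^n)$. Other norms are indicated explicitly. The inner product in $\C^n$ is $\langle\cdot,\cdot\rangle$, the unit matrix is $\1$, and $\e_1,\e_2,\e_3$ are the coordinate vectors. By $\D\u$ we mean the collection of all first derivatives of $\u$. A tilde denotes extension by zero from $\O$ to $\R^3$. \emph{Constants denoted by $C$ depend only on $\|\eta^{\pm1}\|_{L_\infty}$, $\|\mu^{\pm1}\|_{L_\infty}$, the parameters of the lattice, and the domain $\O$.}

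\section{Preliminaries}\label{sec1}

Throughout, $\O\subset\R^3$ is a bounded domain of class $C^{1,1}$ and $0<\eps\le1$.

\subsection{Lattice. The Steklov smoothing}
Fix a lattice $\Gamma\subset\R^3$ with basis $\mathbf a_1,\mathbf a_2,\mathbf a_3$ and cell $\Omega=\{\sum t_j\mathbf a_j:|t_j|<1/2\}$. Let $2r_1=\operatorname{diam}\Omega$. Since $\Omega=-\Omega$, we have $|\y|\le r_1$ for $\y\in\Omega$. ``Periodic'' always means $\Gamma$-periodic, and $f^\eps(\x):=f(\x/\eps)$. The Steklov average is
$$
(S_\eps\u)(\x)=|\Omega|^{-1}\int_\Omega\u(\x-\eps\y)\,d\y .
$$
The operator $S_\eps$ commutes with derivatives and maps $L_2(\R^3)$ into $L_\infty(\R^3)$. Therefore it takes $H^1(\R^3)$-functions to Lipschitz functions.

\begin{proposition}[see \cite{ZhPas}]
Let $f$ be periodic, $f\in L_2(\Omega)$. Then
\begin{align}
\label{S1}
\|f^\eps S_\eps\u\|_{L_2(\R^3)}&\le|\Omega|^{-1/2}\|f\|_{L_2(\Omega)}\|\u\|_{L_2(\R^3)},&&\u\in L_2(\R^3),\\
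\label{S2}
\|S_\eps\u-\u\|_{L_2(\R^3)}&\le r_1\eps\|\D\u\|_{L_2(\R^3)},&&\u\in H^1(\R^3).
\end{align}
\end{proposition}

\begin{proof}
By the Cauchy inequality and the substitution $\x\mapsto\x+\eps\y$, the square of the left-hand side of \eqref{S1} is at most
$|\Omega|^{-1}\int_{\R^3}|\u(\x)|^2\int_\Omega|f(\x/\eps+\y)|^2\,d\y\,d\x$.
The inner integral equals $\|f\|^2_{L_2(\Omega)}$. To get \eqref{S2}, average the inequality $\|\u(\cdot-\eps\y)-\u\|_{L_2(\R^3)}\le\eps|\y|\,\|\D\u\|_{L_2(\R^3)}$ over $\y\in\Omega$.
\end{proof}

\subsection{Functional classes}
Let $H(\rot)$ be the space of fields $\u\in L_2(\O;\C^3)$ with $\rot\u\in L_2(\O;\C^3)$. The fields with zero tangential trace form the subspace
$$
H_0(\rot)=\{\u\in H(\rot):\ (\u,\rot\v)=(\rot\u,\v)\ \text{for all}\ \v\in H(\rot)\}.
$$
Approximation by test functions shows that $H_0(\rot)$ contains $H^1_0(\O;\C^3)$ and $\nabla H^1_0(\O)$. Taking orthogonal complements in $L_2(\O;\C^3)$, we put
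$$
J(\O)=(\nabla H^1_0(\O))^\perp,\qquad J_0(\O)=(\nabla H^1(\O))^\perp .
$$
Thus, $J(\O)$ is the space of divergence free fields, and the fields in $J_0(\O)$ have, in addition, zero normal trace. The following regularity property is classical; cf.\ \cite{BS}.

\begin{proposition}\label{prop_reg}
Let $s$ be a constant real symmetric positive definite matrix. Suppose that either $\u\in H_0(\rot)$ and $s\u\in J(\O)$, or $\u\in H(\rot)$ and $s\u\in J_0(\O)$. Then $\u\in H^1(\O;\C^3)$ and
$$
\|\u\|_{H^1}\le c\,(\|\rot\u\|+\|\u\|),
$$
where $c$ depends only on $|s|$, $|s^{-1}|$, and $\O$.
\end{proposition}

\begin{proof}
For $s=\1$, this is \cite[Theorems 2.9 and 2.12]{ABDG}. In general, write $\u=\u'+\nabla\omega$, with $\u'\in J(\O)$, $\omega\in H^1_0(\O)$ in the first case and $\u'\in J_0(\O)$, $\omega\in H^1(\O)$ in the second. The result for $s=\1$ applies to $\u'$. The function $\omega$ solves $\div s\nabla\omega=-\div s\u'\in L_2(\O)$ with the boundary condition $\omega=0$ or $(s\nabla\omega)_n=-(s\u')_n\in H^{1/2}(\partial\O)$, respectively. The $H^2$-estimate for the scalar Dirichlet and Neumann problems in a $C^{1,1}$ domain \cite[Chapter 4]{McL} gives $\|\nabla\omega\|_{H^1}\le c\|\u'\|_{H^1}$.
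\end{proof}

\subsection{An estimate near the boundary}
Put $\rho(\x)=\operatorname{dist}(\x,\R^3\setminus\O)$ and
$$
\theta_\eps(\x)=\min\bigl\{1,\ \max\{0,\ \eps^{-1}\rho(\x)-2r_1\}\bigr\}.
$$
This Lipschitz function vanishes where $\rho\le2r_1\eps$. For $\u\in H^1(\O)$, we regard $\theta_\eps\u$ as an element of $H^1(\R^3)$ equal to zero outside $\O$.

\begin{lemma}
For $\u\in H^1(\O;\C^n)$ we have
\begin{equation}\label{cut}
\|(1-\theta_\eps)\u\|+\eps\|\theta_\eps\u\|_{H^1}\le C\eps^{1/2}\|\u\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $1-\theta_\eps$ and $\eps|\nabla\theta_\eps|$ are bounded by $1$ and vanish where $\rho>(2r_1+1)\eps$. So it suffices to recall that
$$
\int_{\{0<\rho\le t\}}|\u|^2\,d\x\le Ct\|\u\|^2_{H^1},\qquad t>0.
$$
Only small $t$ need be considered. For these, flatten the boundary in finitely many charts and apply the inequality $\int_0^t|g|^2\le t\sup_{(0,1)}|g|^2\le2t\int_0^1(|g|^2+|g'|^2)$ in the transversal variable.
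\end{proof}

\section{Statement of the problem. Main results}\label{sec2}

\subsection{Statement of the problem}
Let $\eta$ and $\mu$ be periodic measurable functions whose values are real symmetric positive definite $(3\times3)$-matrices, with $\eta^{\pm1},\mu^{\pm1}\in L_\infty$. Given $\q\in J(\O)$ and $\r\in J_0(\O)$, we seek the intensities $\u_\eps\in H_0(\rot)$, $\v_\eps\in H(\rot)$ and the displacement vectors $\w_\eps\in J(\O)$, $\z_\eps\in J_0(\O)$ such that
\begin{equation}\label{Maxwell}
i\rot\v_\eps-i\w_\eps=\q,\qquad-i\rot\u_\eps-i\z_\eps=\r,\qquad\w_\eps=\eta^\eps\u_\eps,\qquad\z_\eps=\mu^\eps\v_\eps.
\end{equation}
The divergence conditions and the perfect conductivity conditions are contained in the choice of spaces. Unique solvability is recalled in Lemma~\ref{lem_energy}.

\subsection{The effective matrices}
For $j=1,2,3$, let $\Phi_j,\Psi_j\in H^1_{\rm loc}(\R^3)$ be the periodic weak solutions with zero mean of the equations
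\begin{equation}\label{cell}
\div\eta(\nabla\Phi_j+\e_j)=0,\qquad\div\mu(\nabla\Psi_j+\e_j)=0.
\end{equation}
The matrices with the columns $\nabla\Phi_j$ and $\nabla\Psi_j$ are denoted by $Y_\eta$ and $Y_\mu$. We put
\begin{equation}\label{eff}
\eta^0=|\Omega|^{-1}\int_\Omega\eta(\1+Y_\eta)\,d\x,\qquad G_\eta=\eta(\1+Y_\eta)(\eta^0)^{-1}-\1,
\end{equation}
and define $\mu^0$, $G_\mu$ in the same way. The matrix $\eta^0$ is symmetric, and $\|\eta^{-1}\|_{L_\infty}^{-1}\1\le\eta^0\le\|\eta\|_{L_\infty}\1$; the same holds for $\mu^0$ and $\mu$ \cite[Chapter 1]{ZhKO}. Furthermore,
\begin{equation}\label{cell_est}
\|\Phi_j\|_{H^1(\Omega)}+\|\Psi_j\|_{H^1(\Omega)}\le C,\qquad\|\Phi_j\|_{L_\infty}+\|\Psi_j\|_{L_\infty}\le C.
\end{equation}
The first bound is the energy estimate for \eqref{cell}. The second follows from the local boundedness theorem \cite[Theorem 8.17]{GT}: a weak solution of $\div\eta\nabla h=0$ in $\R^3$ satisfies $\sup_{|\x|<r_1}|h|\le C\|h\|_{L_2(\{|\x|<2r_1\})}$. One takes $h=x_j+\Phi_j$, and argues likewise for $\Psi_j$.

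The next lemma (cf.\ \cite[Corollary 2.4]{PSu}) ensures, in particular, that the approximations below belong to $L_2$.

\begin{lemma}\label{lem_mult}
For $\u\in H^1(\O;\C^3)$ we have $\|Y_\eta^\eps\u\|+\|Y_\mu^\eps\u\|\le C(\|\u\|+\eps\|\u\|_{H^1})$.
\end{lemma}

\begin{proof}
Let $\p=\e_j+(\nabla\Phi_j)^\eps$, and let $u\in C_0^\infty(\R^3)$ be real-valued. Testing the equation $\div\eta^\eps\p=0$ with $\eps\Phi_j^\eps u^2$ gives
$$
\int_{\R^3}\langle\eta^\eps u\p,u\p\rangle\,d\x=\int_{\R^3}\langle\eta^\eps u\p,\ u\e_j-2\eps\Phi_j^\eps\nabla u\rangle\,d\x.
$$
By the Cauchy inequality and \eqref{cell_est}, $\|u\p\|_{L_2(\R^3)}\le C(\|u\|_{L_2(\R^3)}+\eps\|\nabla u\|_{L_2(\R^3)})$. By density, this holds for all $u\in H^1(\R^3)$. Apply it to the components of $\u$, extended to $\R^3$ by an operator bounded both in $L_2$ and in $H^1$. The matrix $Y_\mu$ is treated identically.
\end{proof}

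\subsection{The effective system and the correction system}
The \emph{effective fields} $\u_0,\v_0,\w_0,\z_0$ solve \eqref{Maxwell} with $\eta^0,\mu^0$ in place of $\eta^\eps,\mu^\eps$. The \emph{correction fields} $\wh\u_\eps,\wh\v_\eps,\wh\w_\eps,\wh\z_\eps$ solve the same constant coefficient system with the sources
\begin{equation}\label{sources}
\q_\eps=\P_{\eta^0}\bigl(S_\eps(Y_\eta^\eps)^*\wt\q\bigr)\big|_\O,\qquad
\r_\eps=\P^0_{\mu^0}\bigl(S_\eps(Y_\mu^\eps)^*\wt\r\bigr)\big|_\O.
\end{equation}
Here $\P_{\eta^0}$ and $\P^0_{\mu^0}$ are the projections of $L_2(\O;\C^3)$ onto $J(\O)$ and $J_0(\O)$ that are orthogonal for the inner products $((\eta^0)^{-1}\cdot,\cdot)$ and $((\mu^0)^{-1}\cdot,\cdot)$, respectively.

\subsection{Main results}
The following is the main theorem of \cite{Su}. There it is stated for $0<\eps\le\eps_1$, where $\eps_1<1$ depends on $\O$ and $\Gamma$.

\begin{theorem}[Suslina]\label{th_main}
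For $\q\in J(\O)$, $\r\in J_0(\O)$, and $0<\eps\le1$ we have
\begin{align*}
\|\u_\eps-(\1+Y_\eta^\eps)(\u_0+\wh\u_\eps)\|&\le C\eps^{1/2}(\|\q\|+\|\r\|),\\
\|\w_\eps-(\1+G_\eta^\eps)(\w_0+\wh\w_\eps)\|&\le C\eps^{1/2}(\|\q\|+\|\r\|),\\
\|\v_\eps-(\1+Y_\mu^\eps)(\v_0+\wh\v_\eps)\|&\le C\eps^{1/2}(\|\q\|+\|\r\|),\\
\|\z_\eps-(\1+G_\mu^\eps)(\z_0+\wh\z_\eps)\|&\le C\eps^{1/2}(\|\q\|+\|\r\|).
\end{align*}
Here $C$ is determined by $\|\eta^{\pm1}\|_{L_\infty}$, $\|\mu^{\pm1}\|_{L_\infty}$, the parameters of $\Gamma$, and $\O$.
\end{theorem}

By the triangle inequality, it is a consequence of a more precise statement.

\begin{theorem}\label{th_split}
Under the same assumptions, the following is true.

$1^\circ$. The four estimates of Theorem {\rm\ref{th_main}} hold with $\wh\u_\eps,\wh\w_\eps,\wh\v_\eps,\wh\z_\eps$ replaced by zero.

$2^\circ$. Each of the functions $(\1+Y_\eta^\eps)\wh\u_\eps$, $(\1+G_\eta^\eps)\wh\w_\eps$, $(\1+Y_\mu^\eps)\wh\v_\eps$, $(\1+G_\mu^\eps)\wh\z_\eps$ has $L_2(\O)$-norm at most $C\eps^{1/2}(\|\q\|+\|\r\|)$.
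\end{theorem}

\section{Reduction to one first order equation}\label{sec3}

\subsection{The energy inequality}
Put
$$
a=\diag(\eta,\mu),\quad a^0=\diag(\eta^0,\mu^0),\quad Y=\diag(Y_\eta,Y_\mu),\quad\J=J(\O)\oplus J_0(\O).
$$
In $L_2(\O;\C^6)$, consider the operator
$$
A=\begin{pmatrix}0&i\rot\\-i\rot&0\end{pmatrix},\qquad\Dom A=H_0(\rot)\oplus H(\rot)\supset H^1_0(\O;\C^6).
$$
It is selfadjoint, because $\rot$ on $H_0(\rot)$ is the adjoint of the closed operator $\rot$ on $H(\rot)$. Its range lies in $\J$: take $\u\in\nabla H^1_0(\O)$ or $\v\in\nabla H^1(\O)$ in the identity defining $H_0(\rot)$. For $\bpsi=(\psi_1,\psi_2)$, we write $\nabla\bpsi$ for the $\C^6$-valued function $(\nabla\psi_1,\nabla\psi_2)$. Then
\begin{equation}\label{grad}
\nabla\bpsi\in\Dom A,\qquad A\nabla\bpsi=0,\qquad\nabla\bpsi\perp\J\qquad\text{for }\bpsi\in H^1_0(\O;\C^2).
\end{equation}

\begin{lemma}\label{lem_energy}
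Let $s=a^\eps$ or $s=a^0$.

$1^\circ$. The operators $A\pm is$ have inverses defined on all of $L_2(\O;\C^6)$, with norms at most $\|a^{-1}\|_{L_\infty}$.

$2^\circ$. If $\F\in\J$ and $\U=(A\pm is)^{-1}\F$, then $s\U\in\J$. For $s=a^0$, we also have $\|\U\|_{H^1}\le C\|\F\|$.
\end{lemma}

\begin{proof}
For $\U\in\Dom A$,
$$
|\operatorname{Im}((A\pm is)\U,\U)|=(s\U,\U)\ge\|a^{-1}\|^{-1}_{L_\infty}\|\U\|^2.
$$
Thus the closed, mutually adjoint operators $A\pm is$ are both bounded below, which gives $1^\circ$. Next, $\pm is\U=\F-A\U\in\J$ and $\|\U\|+\|A\U\|\le C\|\F\|$. For $s=a^0$, Proposition~\ref{prop_reg} applies to both $\C^3$-components of $\U$.
\end{proof}

\subsection{Reformulation of the results}
Let $\F=(\q,\r)$ and $\F_\eps=(\q_\eps,\r_\eps)$; both belong to $\J$. By Lemma~\ref{lem_energy}, the three systems of Section~\ref{sec2} are uniquely solvable, and the pairs $\U_\eps=(\u_\eps,\v_\eps)$, $\U_0=(\u_0,\v_0)$, $\wh\U_\eps=(\wh\u_\eps,\wh\v_\eps)$ are determined by
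$$
(A-ia^\eps)\U_\eps=\F,\qquad(A-ia^0)\U_0=\F,\qquad(A-ia^0)\wh\U_\eps=\F_\eps.
$$
The assertions of Theorem~\ref{th_split} about the intensities read
\begin{align}
\label{goal1}
\|\U_\eps-(\1+Y^\eps)\U_0\|&\le C\eps^{1/2}\|\F\|,\\
\label{goal2}
\|(\1+Y^\eps)\wh\U_\eps\|&\le C\eps^{1/2}\|\F\|.
\end{align}
The assertions about the displacement vectors follow on multiplying by $a^\eps$, since $a(\1+Y)=(\1+\diag(G_\eta,G_\mu))a^0$ by \eqref{eff}. So it remains to prove \eqref{goal1} and \eqref{goal2}.

\section{The first order approximation}\label{sec4}

\subsection{The potentials}
Let $B=a(\1+Y)-a^0$. There are periodic matrix-valued functions $N,\Xi\in H^1_{\rm loc}(\R^3)$ such that
\begin{equation}\label{pot}
Y=\nabla N,\qquad B=A\Xi,\qquad\|N\|_{L_2(\Omega)}+\|\Xi\|_{L_2(\Omega)}\le C.
\end{equation}
Here $\nabla$ and $A$ act on each column as differential expressions. Indeed, we can take
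$$
N=\begin{pmatrix}\Phi_1&\Phi_2&\Phi_3&0&0&0\\0&0&0&\Psi_1&\Psi_2&\Psi_3\end{pmatrix}.
$$
By \eqref{cell} and \eqref{eff}, each column of $B$ is a pair of divergence free fields with zero mean. Let $Q$ be the periodic solution of $-\Delta Q=B$ with zero mean. Fourier series show that $\|Q\|_{H^2(\Omega)}\le C\|B\|_{L_2(\Omega)}\le C$ and that the columns of $Q$ are again pairs of divergence free fields. On such pairs, $A^2=\diag(\rot\rot,\rot\rot)$ acts as $-\Delta$. Hence $\Xi=AQ$ satisfies \eqref{pot}.

The following lemma turns \eqref{pot} into approximate potentials for $Y^\eps\V$ and $B^\eps\V$ that vanish near the boundary.

\begin{lemma}\label{lem_pot}
For $\V\in H^1(\O;\C^6)$, put
$$
\W=S_\eps(\theta_\eps\V),\qquad\bpsi=\eps N^\eps\W,\qquad\bchi=\eps\,\Xi^\eps\W.
$$
Then $\bpsi\in H^1_0(\O;\C^2)$, $\bchi\in H^1_0(\O;\C^6)$, and
\begin{align}
\label{potW}
\|\nabla\bpsi-Y^\eps\W\|+\|A\bchi-B^\eps\W\|+\|\bchi\|&\le C\eps^{1/2}\|\V\|_{H^1},\\
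\label{potV}
\|\nabla\bpsi-Y^\eps\V\|+\|A\bchi-B^\eps\V\|+\|\bchi\|&\le C\eps^{1/2}\|\V\|_{H^1}.
\end{align}
\end{lemma}

\begin{proof}
The function $\W$ is Lipschitz and vanishes where $\rho\le r_1\eps$. Hence $\bpsi$ and $\bchi$ are $H^1$-functions with compact support in $\O$. By \eqref{pot} and the product rule,
$$
|\nabla\bpsi-Y^\eps\W|+|A\bchi-B^\eps\W|+|\bchi|\le C\eps\,(|N^\eps|+|\Xi^\eps|)(|\W|+|\D\W|).
$$
By \eqref{S1}, the $L_2$-norm of the right-hand side is at most $C\eps\|\theta_\eps\V\|_{H^1}$. Now \eqref{cut} gives \eqref{potW}.

Next, \eqref{S2} and \eqref{S1} with $f=1$ yield
$$
\|\V-\W\|\le\|(1-\theta_\eps)\V\|+r_1\eps\|\theta_\eps\V\|_{H^1},\qquad
\eps\|\V-\W\|_{H^1}\le\eps\|\V\|_{H^1}+\eps\|\theta_\eps\V\|_{H^1}.
$$
By \eqref{cut}, both right-hand sides are at most $C\eps^{1/2}\|\V\|_{H^1}$. Lemma~\ref{lem_mult} gives the same bound for $\|Y^\eps(\V-\W)\|$, and hence for $\|B^\eps(\V-\W)\|$, because $B=aY+(a-a^0)$. Thus \eqref{potV} follows from \eqref{potW}.
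\end{proof}

\subsection{Proof of estimate \eqref{goal1}}
By Lemma~\ref{lem_energy}, $\|\U_0\|_{H^1}\le C\|\F\|$. Take $\bpsi$ and $\bchi$ from Lemma~\ref{lem_pot} with $\V=\U_0$, and put
$$
\Z_\eps=\U_0+\nabla\bpsi+i\bchi\in\Dom A.
$$
Using the relations $A\U_0=\F+ia^0\U_0$, $A\nabla\bpsi=0$, and $a^0-a^\eps=a^\eps Y^\eps-B^\eps$, we obtain
\begin{equation}\label{discrepancy}
\begin{aligned}
(A-ia^\eps)(\Z_\eps-\U_\eps)&=i(a^0-a^\eps)\U_0-ia^\eps\nabla\bpsi+iA\bchi+a^\eps\bchi\\
&=i(A\bchi-B^\eps\U_0)-ia^\eps(\nabla\bpsi-Y^\eps\U_0)+a^\eps\bchi.
\end{aligned}
\end{equation}
By \eqref{potV}, the norm of the last expression is at most $C\eps^{1/2}\|\F\|$. Lemma~\ref{lem_energy}($1^\circ$) then shows that $\|\Z_\eps-\U_\eps\|\le C\eps^{1/2}\|\F\|$. On the other hand, again by \eqref{potV},
$$
\|\Z_\eps-(\1+Y^\eps)\U_0\|\le\|\nabla\bpsi-Y^\eps\U_0\|+\|\bchi\|\le C\eps^{1/2}\|\F\|.
$$
These two inequalities prove \eqref{goal1}. \qed

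\section{Estimation of the correction fields}\label{sec5}

\subsection{The source of the correction system}
Let $\K=(S_\eps(Y^\eps)^*\wt\F)|_\O$. By \eqref{sources}, $\F_\eps$ is the projection of $\K$ onto $\J$, orthogonal for the inner product $((a^0)^{-1}\cdot,\cdot)$. Since $\Omega=-\Omega$, the Fubini theorem gives
\begin{equation}\label{adj}
(\K,\V)=(\F,Y^\eps S_\eps\wt\V),\qquad\V\in L_2(\O;\C^6).
\end{equation}
In view of \eqref{S1} and \eqref{cell_est}, it follows that $\|\F_\eps\|\le C\|\K\|\le C\|\F\|$.

\begin{lemma}
If $\V\in H^1(\O;\C^6)$ and $a^0\V\in\J$, then
\begin{equation}\label{pairing}
|(\F_\eps,\V)|\le C\eps^{1/2}\|\F\|\,\|\V\|_{H^1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $(\K-\F_\eps,\V)=((a^0)^{-1}(\K-\F_\eps),a^0\V)=0$. Let $\W$ and $\bpsi$ be as in Lemma~\ref{lem_pot}. Then $(\K,\theta_\eps\V)=(\F,Y^\eps\W)$ by \eqref{adj}, and $(\F,\nabla\bpsi)=0$ by \eqref{grad}. Therefore,
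$$
(\F_\eps,\V)=(\K,\V)=(\K,(1-\theta_\eps)\V)+(\F,Y^\eps\W-\nabla\bpsi).
$$
It remains to apply \eqref{cut} and \eqref{potW}.
\end{proof}

\subsection{Completion of the proof of the main theorems}
Let $\V=(A+ia^0)^{-1}a^0\wh\U_\eps$. Applying Lemma~\ref{lem_energy}($2^\circ$) first to $\wh\U_\eps$ and then to $\V$, we get
$$
a^0\wh\U_\eps\in\J,\quad\|\wh\U_\eps\|_{H^1}\le C\|\F\|;\qquad a^0\V\in\J,\quad\|\V\|_{H^1}\le C\|\wh\U_\eps\|.
$$
Hence, by \eqref{pairing},
$$
(\wh\U_\eps,a^0\wh\U_\eps)=(\wh\U_\eps,(A+ia^0)\V)=(\F_\eps,\V)\le C\eps^{1/2}\|\F\|\,\|\wh\U_\eps\|,
$$
so that $\|\wh\U_\eps\|\le C\eps^{1/2}\|\F\|$. Finally, by Lemma~\ref{lem_mult},
$$
\|(\1+Y^\eps)\wh\U_\eps\|\le C\bigl(\|\wh\U_\eps\|+\eps\|\wh\U_\eps\|_{H^1}\bigr)\le C\eps^{1/2}\|\F\|.
$$
This is \eqref{goal2}. Theorem~\ref{th_split} is proved, and with it Theorem~\ref{th_main}. \qed

\end{document}
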